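\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}

\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathcal C}

\begin{document}

\title{Sandpile solitons via the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sandpile model, solitons, discrete superharmonic functions, smoothing}

\begin{abstract}
Kalinin and Shkolnikov proved that the sandpile on $\ZZ^2$ has exactly one
{\it soliton} in each rational direction. Their proof rests on a stabilization
theorem: if $F$ is a minimum of suitable affine functions, then there is a least
integer-valued superharmonic function which agrees with $F$ ``at infinity''.

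We give short self-contained proofs of both theorems, based on the minimum
principle and the pigeonhole principle. A single argument proves stabilization
for solitons, {\it triads}, {\it nodes}, and their analogues in all dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Sandpile pictures often contain thin periodic lines, which a wave of topplings
displaces without changing their shape. S.~Caracciolo, G.~Paoletti, and
A.~Sportiello~\cite{CPS} studied these lines experimentally, and T.~Sadhu and
D.~Dhar~\cite{SD} suggested a connection with piecewise linear functions.
N.~Kalinin and M.~Shkolnikov~\cite{KS} named them {\it solitons}, constructed
them by a {\it smoothing} procedure, and classified them. Kalinin~\cite{K}
extended the method to higher dimensions. The planar results are an ingredient
of the tropical scaling limit of sandpiles~\cite{KS26}.

Here we reprove the two theorems of~\cite{KS}: the classification of solitons
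(Theorem~\ref{th_main}) and the stabilization of smoothings
(Theorem~\ref{th_stab}). The statements are due to the authors of~\cite{KS,K},
whose proofs are the only ones known to us. No result of those papers is
assumed below.

\subsection{Sandpile patterns on $\ZZ^2$}
A {\it state} $\phi:\ZZ^2\to\ZZ_{\geq0}$ records a number of grains at each
vertex, and it is {\it stable} if $\phi\leq3$. A {\it toppling} of a vertex moves
one grain from it to each of its four neighbors. The toppling is {\it legal} if
the vertex had at least four grains.

\begin{definition}
Let $\phi$ be stable and equal to $3$ at $v$ and at some neighbor of $v$. The
{\it wave} from $v$ consists of one toppling of $v$ followed by legal topplings,
in any order which leaves no vertex unstable forever. Its result is denoted by
$W_v\phi$. Its {\it toppling function} gives the number of times each vertex
topples.
\end{definition}

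Waves go back to~\cite{IKP}. Appendix~\ref{sec_waves} proves the one fact about
them that we need, which also shows that $W_v\phi$ is well defined.

\begin{definition}
Let $w\in\ZZ^2\setminus\{0\}$. A state $\phi$ is {\it $w$-periodic} if
$\phi(\cdot+w)=\phi$. It is {\it $w$-movable} if
$W_v\phi=\phi(\cdot+w)\neq\phi$ for some $v$, and {\it movable} if this holds for
some $w$. It is {\it line-shaped} if the set $\{\phi\ne3\}$ lies between two
parallel lines.
\end{definition}

The condition $W_v\phi\ne\phi$ is implicit in~\cite{KS} and explicit
in~\cite{K}. Without it, $\phi\equiv3$ would be a counterexample to the following
theorem.

\begin{theorem}[proved in Section~\ref{sec_solitons}]
\label{th_main}
Let $p,q$ be coprime integers. Up to translation, exactly one state is movable,
line-shaped, and $(p,q)$-periodic. This state is $(p',q')$-movable whenever
$p'q-pq'=1$. Moreover, every movable line-shaped state which is
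$(kp,kq)$-periodic for some $k\geq1$ is a translate of it.
\end{theorem}

For example, the soliton of direction $(1,3)$ takes the values $2,2,0,3,0,2,2$ on
seven consecutive lines $3x_1-x_2=\mathrm{const}$, and the value $3$ elsewhere.

\subsection{Superharmonic functions}
The soliton is $3+\Delta\theta$, where $\theta$ is the least integer-valued
superharmonic function that agrees with $F=\min(0,qx_1-px_2)$ at infinity. The
difficulty is to show that a least function exists. One minimizes first over the
functions that stay above $F-n$, and must then prove that the minimizer $S_n(F)$
does not depend on $n$ when $n$ is large.

We keep the basic plan of~\cite{KS}: find a large square on which $S_n(F)$ is
affine, and use monotonicity to see that this is impossible where $S_n(F)<F$.
In~\cite{KS} the plan is carried out by slicing the smoothing into unit steps and
proving monotonicity step by step. Solitons are then treated on a cylinder, using
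Duffin's gradient estimate~\cite{Duffin}. Triads and nodes require in addition a
modified function $F$, upper and lower bounds on the growth of the smoothed
region, and asymptotics of the discrete Green function. Higher dimensions need
further arguments~\cite{K}.

Our proof dispenses with these tools and has three steps.
\begin{enumerate}
\item Comparison with translates shows that all increments of $S_n(F)$ obey the
same bounds as those of $F$ (Lemma~\ref{lem_mono}). In particular, $S_n(F)$ is
Lipschitz, uniformly in $n$.
\item The total Laplacian of $S_n(F)$ in a square is therefore at most
proportional to the perimeter. It follows that $S_n(F)$ is affine on a large
square within a bounded distance of {\it every} point (Lemma~\ref{lem_cube}).
\item The minimum principle in a half-strip shows that $S_n(F)=F$ at the center
of such a square (Lemma~\ref{lem_touch}).
\end{enumerate}
A Lipschitz function which vanishes near every point is bounded, so $F-S_n(F)$ is
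bounded uniformly in $n$. This is the stabilization theorem.

Several devices are borrowed. Taking the minimum with a translate is used
in~\cite{KS,K} to prove periodicity, and we apply it to all translations.
Summation of the Laplacian over a region and the descending path of
Lemma~\ref{lem_descent} also occur in both papers. Our deduction of the existence
of solitons from stabilization follows~\cite{KS}. For uniqueness we integrate the
toppling function of a single wave and compare the result with translates of
$\theta$, in the manner of the sliding method~\cite{BN}. The source of that wave
may be anywhere, including inside the pattern.

\section{Smoothing and its stabilization}
\label{sec_smoothing}

Until Section~\ref{sec_solitons} we work in $\ZZ^d$, since the case $d=2$ is no
easier. We write $v\sim w$ for nearest neighbors and put
$$\Delta G(v)=\sum_{w\sim v}\big(G(w)-G(v)\big).$$
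The function $G$ is {\it harmonic} at $v$ if $\Delta G(v)=0$, and
{\it superharmonic} at $v$ if $\Delta G(v)\leq0$. Let $D(G)=\{\Delta G\ne0\}$. We
use the maximum norm $|\cdot|$ and denote by $B_r(U)$ the set of lattice points
at distance at most $r$ from $U$. Thus $B_r(v)$ is a cube.

\begin{lemma}
\label{lem_min}
If the pointwise minimum $G$ of a family of superharmonic functions is attained
at every point, then $G$ is superharmonic.
\end{lemma}
\begin{proof}
Given $v$, take $K$ in the family with $K(v)=G(v)$. Then
$\Delta G(v)\leq\Delta K(v)\leq0$.
\end{proof}

\begin{definition}[\cite{KS}]
Let $F:\ZZ^d\to\ZZ$ be superharmonic and let $n\geq0$. The class $\Theta_n(F)$
consists of the superharmonic functions $K:\ZZ^d\to\ZZ$ such that
$F-n\leq K\leq F$ and $K=F$ outside $B_C(D(F))$ for some $C=C(K)$. The
{\it $n$-smoothing} $S_n(F)$ is the pointwise minimum of this class.
\end{definition}

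The class contains $F$, and its members are integer-valued and at least $F-n$.
So the minimum is attained at every point, and $S_n(F)$ is superharmonic.

Fix a finite non-empty set $A\subset\ZZ^d$ and integers $c_a$, $a\in A$. From now
on
\begin{equation}
\label{eq_F}
F=\min_{a\in A}\ell_a,\qquad\text{where }\ \ell_a(x)=a\cdot x+c_a.
\end{equation}
Affine functions are harmonic, so $F$ is superharmonic.

\begin{theorem}[proved in Section~\ref{sec_proof}]
\label{th_stab}
Suppose that every lattice point of the convex hull of $A$ is a vertex of this
hull. Then there is $N$, depending only on $A$, such that $S_n(F)=S_N(F)$ for all
$n\geq N$. Moreover, $S_N(F)\in\Theta_N(F)$.
\end{theorem}

Hence $\theta_F=S_N(F)$ is the least element of $\bigcup_n\Theta_n(F)$. It is
called the {\it canonical smoothing} of $F$.

\begin{example}
If $a,b$ is a basis of $\ZZ^2$, then the sets $\{0,a\}$, $\{0,a,b\}$, and
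$\{0,a,b,a+b\}$ satisfy the hypothesis. They give the functions
$\Psi_{\mathrm{edge}}$, $\Psi_{\mathrm{vertex}}$, and $\Psi_{\mathrm{node}}$
of~\cite[Theorem~2]{KS}, which describe solitons, triads, and nodes. The case of
general $d$ and $A$ is the stabilization theorem of~\cite{K}.
\end{example}

\section{Monotonicity of smoothings}

Put
$$\mu(e)=\min_{a\in A}a\cdot e,\qquad L=\max_{a\in A}|a|.$$
By~\eqref{eq_F} we have $F(x+e)\geq F(x)+\mu(e)$ for all $x,e\in\ZZ^d$. Smoothing
preserves these inequalities.

\begin{lemma}
\label{lem_mono}
For each $n$, the function $G=S_n(F)$ satisfies
$$G(x+e)\geq G(x)+\mu(e)\qquad\text{for all }x,e\in\ZZ^d.$$
In particular, the values of $G$ at neighboring vertices differ by at most $L$.
\end{lemma}
\begin{proof}
For $K\in\Theta_n(F)$ consider the superharmonic function
$$K'(x)=\min\big(K(x),\,K(x+e)-\mu(e)\big).$$
Since $F(x+e)-\mu(e)\geq F(x)$, we have $F-n\leq K'\leq F$, and $K'(x)=F(x)$
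whenever $K$ agrees with $F$ at both $x$ and $x+e$. Thus $K'\in\Theta_n(F)$, and
so $G(x)\leq K(x+e)-\mu(e)$. Now minimize over $K$. For the last assertion, let
$e$ run over the neighbors of $0$, for which $\mu(e)\geq-L$.
\end{proof}

\section{Integer-valued superharmonic functions}

For $U\subset\ZZ^d$, let $\overline U$ consist of the points of $U$ and their
neighbors.

\begin{lemma}[Minimum principle]
\label{lem_principle}
Let $f$ be superharmonic on a connected set $U$ and non-negative on
$\overline U$. If $f$ vanishes at a point of $U$, then it vanishes on
$\overline U$.
\end{lemma}
\begin{proof}
If $v\in U$ and $f(v)=0$, then $\sum_{w\sim v}f(w)=\Delta f(v)\leq0$. So $f$
vanishes at all neighbors of $v$.
\end{proof}

\begin{lemma}
\label{lem_descent}
Let $U$ be connected and let $k\in\ZZ_{\geq0}$. If $f:\ZZ^d\to\ZZ$ is
superharmonic on $B_k(U)$ and its values there lie in an interval of length $k$,
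then $f$ is constant on $U$.
\end{lemma}
\begin{proof}
Otherwise $U$ contains neighbors $v_0,v_1$ with $f(v_0)>f(v_1)$. A vertex of
$B_k(U)$ which has a neighbor with a larger value of $f$ must also have a
neighbor with a smaller one. So we can continue to a path
$v_0,v_1,\dots,v_{k+1}$ in $B_k(U)$ along which $f$ strictly decreases. Then
$f(v_0)-f(v_{k+1})\geq k+1$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem_cube}
For each integer $r\geq1$ there is $R=R(r,L,d)$ with the following property. Let
$G:\ZZ^d\to\ZZ$ be superharmonic, and let its values at neighboring vertices
differ by at most $L$. Then each cube $B_R(x)$ contains a cube $B_r(v)$ on which
$G$ is affine.
\end{lemma}
\begin{proof}
Put $\rho=r+2L+1$, take an odd integer $M>2dL(2\rho+1)^{d-1}$, and define $R$ by
$2R+1=M(2\rho+1)$. Then $B_R(x)$ is a disjoint union of $M^d$ cubes of radius
$\rho$. In the sum of $\Delta G$ over $B_R(x)$ the contributions of the interior
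edges cancel, and only the $2d(2R+1)^{d-1}$ edges leaving the cube remain. Hence
$$\sum_{y\in B_R(x)}-\Delta G(y)\leq 2dL(2R+1)^{d-1}<M^d.$$
The summands are non-negative integers, so $G$ is harmonic on one of the small
cubes, say $B_\rho(v)$.

For each standard basis vector $\varepsilon$, the difference
$G(\cdot+\varepsilon)-G$ is harmonic on $B_{r+2L}(v)$ and takes values in
$[-L,L]$. By Lemma~\ref{lem_descent} it is constant on $B_r(v)$. So $G$ is affine
on $B_r(v)$.
\end{proof}

\section{Proof of Theorem~\ref{th_stab}}
\label{sec_proof}

The hypothesis says that no $a\in\ZZ^d$ lies in the convex hull of
$A\setminus\{a\}$. Hence for each $a\in\ZZ^d$ there is a vector $e_a$ such that
\begin{equation}
\label{eq_separate}
a\cdot e_a<b\cdot e_a\qquad\text{for all }b\in A\setminus\{a\}.
\end{equation}
The inequalities are strict and homogeneous, so we may take $e_a\in\ZZ^d$. Put
$$r=1+\max\{|e_a|:\ a\in\ZZ^d,\ |a|\leq L\}.$$

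\begin{lemma}
\label{lem_touch}
If $G=S_n(F)$ is affine on $B_r(v)$, then $G(v)=F(v)$.
\end{lemma}
\begin{proof}
Let $G=\ell$ on $B_r(v)$, where $\ell(x)=a\cdot x+c$. Then $a\in\ZZ^d$, and
$|a|\leq L$ by Lemma~\ref{lem_mono}. Put $e=e_a$. The same lemma gives
$$a\cdot e=G(v+e)-G(v)\geq\mu(e).$$
In view of~\eqref{eq_separate}, this forces $a\in A$ and $\mu(e)=a\cdot e$.
Lemma~\ref{lem_mono} now says that $(G-\ell)(x+e)\geq(G-\ell)(x)$ for all $x$.
Therefore $G\geq\ell$ on all the cubes $B_r(v+je)$, $j\geq0$. These cubes cover
$\overline U$, where
$$U=\bigcup_{j\geq0}B_{r-1}(v+je).$$
The half-strip $U$ is connected because $|e|\leq r-1$.

Choose $K\in\Theta_n(F)$ with $K(v)=G(v)$. The function $K-\ell$ is
superharmonic and vanishes at $v$. It is non-negative on $\overline U$ because
$K\geq G$. By the minimum principle, $K=\ell$ on $U$.

By~\eqref{eq_separate}, we have $(\ell_b-\ell_a)(v+je)\to+\infty$ as $j\to\infty$
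for each $b\in A\setminus\{a\}$. So $F=\ell_a$ on cubes centered at $v+je$ whose
radii tend to infinity, and the distance from $v+je$ to $D(F)$ tends to infinity
too. Consequently, for large $j$ we have $\ell=K=F=\ell_a$ at the point $v+je$.
The functions $\ell$ and $\ell_a$ have the same slope, so they coincide. Hence
$G(v)=\ell_a(v)\geq F(v)\geq G(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_stab}]
Take $R=R(r,L,d)$ from Lemma~\ref{lem_cube} and put $N=2dLR$. By
Lemmata~\ref{lem_mono}, \ref{lem_cube}, and~\ref{lem_touch}, for every $n$ the
function $F-S_n(F)$ has a zero in every cube $B_R(x)$. This function changes by
at most $2L$ along an edge, and $x$ is joined to the zero by at most $dR$ edges.
Thus $S_n(F)\geq F-N$. For $n\geq N$ it follows that $\Theta_n(F)=\Theta_N(F)$,
and so $S_n(F)=S_N(F)$.

It remains to check that $S_N(F)=F$ far from $D(F)$. Let
$x\notin B_{N+R}(D(F))$. The function $S_N(F)-F$ is superharmonic on
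$B_{N+R}(x)$ and takes values in $[-N,0]$. By Lemma~\ref{lem_descent} it is
constant on $B_R(x)$. It has a zero in this cube, so $S_N(F)(x)=F(x)$.
\end{proof}

\section{Solitons, proof of Theorem~\ref{th_main}}
\label{sec_solitons}

We return to $\ZZ^2$. Fix coprime $p,q$ and put
$$t(x)=qx_1-px_2,\qquad\Psi=\min(0,t),\qquad\theta=\theta_\Psi,\qquad
\sigma=3+\Delta\theta.$$
The map $t:\ZZ^2\to\ZZ$ is onto, and its kernel is generated by $(p,q)$. The
equation $p'q-pq'=1$ means that $t(p',q')=1$. We write ``for $t\ll0$'' to mean
``on some half-plane $\{t\leq-C\}$'', and similarly for $t\gg0$ and $|t|\gg0$.
Note that lattice half-planes are connected.

The set $D(\Psi)$ contains $\{t=0\}$, and $t$ is bounded on it. So
Theorem~\ref{th_stab} says that $\theta$ is the least element of the class
$$\CC=\{g:\ZZ^2\to\ZZ\mid\Delta g\leq0,\ g\leq\Psi,\ \Psi-g\text{ is bounded},\
g=\Psi\text{ for }|t|\gg0\}.$$
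Here $\mu(e)=\min(0,t(e))$. Applying Lemma~\ref{lem_mono} to $e$ and $-e$, we get
\begin{equation}
\label{eq_theta}
0\leq\theta(x+e)-\theta(x)\leq t(e)\qquad\text{whenever }t(e)\geq0.
\end{equation}
In other words, $\theta$ is a non-decreasing function of $t$, and $\theta-t$ is a
non-increasing function of $t$. Replacing $t$ by $-t$ replaces $\Psi$ by $\Psi-t$
and $\theta$ by $\theta-t$, so it does not change $\sigma$.

Call a function $f:\ZZ^2\to\ZZ_{\geq0}$ {\it admissible} for a stable state
$\phi$ if $\phi+\Delta f\leq3$. By Lemma~\ref{lem_action}, the toppling function
$h$ of the wave from $v$ is the least admissible function with $h(v)\geq1$, and
it takes values in $\{0,1\}$.

\subsection{Existence}

\begin{proposition}
\label{prop_exist}
The function $\sigma$ is a stable, line-shaped, $(p,q)$-periodic state. It is
$u$-movable whenever $t(u)=1$.
\end{proposition}
\begin{proof}
We have $\sigma\leq3$ everywhere and $\sigma=3$ for $|t|\gg0$. Periodicity
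follows from~\eqref{eq_theta}. If $\sigma(x)<0$, then lowering $\theta$ by one at
$x$ would give a smaller element of $\CC$, so $\sigma\geq0$. The function
$\theta$ is non-constant and attains its maximum, so by
Lemma~\ref{lem_principle} it is not harmonic. Hence $\sigma\not\equiv3$, and
therefore $\sigma(\cdot+u)\ne\sigma$.

By~\eqref{eq_theta}, the function $f=\theta(\cdot+u)-\theta$ takes values in
$\{0,1\}$. It is admissible for $\sigma$, since
$\sigma+\Delta f=\sigma(\cdot+u)$. Take $v$ in a half-plane $\{t\leq-C\}$ on
which $\sigma=3$ and $f=1$, and let $h$ be the toppling function of the wave
from $v$. By Lemma~\ref{lem_action}, we have $h\leq f$ everywhere and $h=1$ on
this half-plane. Since $f=0$ for $t\gg0$, we get $h=f$ for $|t|\gg0$.

The function $g=(\theta+h)(\cdot-u)$ is superharmonic because
$\sigma+\Delta h\leq3$. It satisfies $\theta-1\leq g\leq\theta$, and $g=\theta$
for $|t|\gg0$. So $g\in\CC$, and minimality gives $g=\theta$. Thus $h=f$ and
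$W_v\sigma=\sigma(\cdot+u)$.
\end{proof}

\subsection{Uniqueness}
Let $\phi$ be line-shaped and $(kp,kq)$-periodic, and suppose that
$W_v\phi=\phi(\cdot+w)\ne\phi$. We must show that $\phi$ is a translate of
$\sigma$. The set $\{\phi\ne3\}$ is non-empty and periodic, so any strip
containing it is parallel to $(p,q)$. Thus $\phi=3$ for $|t|\gg0$. The toppling
function $h$ of the wave satisfies
\begin{equation}
\label{eq_h}
\Delta h=\phi(\cdot+w)-\phi.
\end{equation}

\begin{lemma}
\label{lem_potential}
After changing the sign of $t$ and translating $\phi$ if necessary, we have
$t(w)=1$, and there is $g\in\CC$ such that
$$\phi=3+\Delta g,\qquad g(\cdot+w)=g+h.$$
\end{lemma}
\begin{proof}
By~\eqref{eq_h}, $h$ is harmonic for $|t|\gg0$. By Lemma~\ref{lem_descent}, it
equals a constant $c_-$ for $t\ll0$ and a constant $c_+$ for $t\gg0$, where
$c_\pm\in\{0,1\}$.

Suppose that $t(w)=0$. Then $kw$ is a period of $\phi$, so by~\eqref{eq_h} the
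bounded function $\sum_{j=0}^{k-1}h(\cdot+jw)$ is harmonic. By
Lemma~\ref{lem_descent} it is constant, hence equal to $kc_+$. This forces
$h\equiv c_+$ and $W_v\phi=\phi$, which is excluded. So we may assume that
$\kappa=t(w)$ is positive.

Define
$$g(x)=\sum_{j\geq0}\big(c_+-h(x+jw)\big).$$
On each half-plane $\{t\geq-C\}$ the number of non-zero terms is bounded, so $g$
is bounded there. Also $g=0$ for $t\gg0$. From the definition, and by
telescoping~\eqref{eq_h}, we obtain
$$g(\cdot+w)-g=h-c_+,\qquad\Delta g=\phi-3\leq0.$$
If $c_-\leq c_+$, then $g(x)\geq g(x+w)$ for $t\ll0$, so $g$ is bounded below and
attains its minimum. Then $g$ is constant by the minimum principle, which
contradicts $\phi\not\equiv3$. Hence $c_-=1$, $c_+=0$, and $g(\cdot+w)=g+h$.

For $t\ll0$ the function $\kappa g-t$ is harmonic and invariant under translation
by $w$, hence bounded. By Lemma~\ref{lem_descent} it is constant for $t\ll0$.
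Since $t$ takes consecutive integer values there, $\kappa=1$. Translating
$\phi,v,h,g$ by a multiple of $w$, we may assume that $g=t$ for $t\ll0$. Finally,
$0\leq h\leq1$ means that $g$ is non-decreasing and $g-t$ is non-increasing in
the direction $w$. So $g\leq0$ and $g\leq t$ everywhere, and $g\in\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
In view of Proposition~\ref{prop_exist}, it remains to show that the function $g$
of Lemma~\ref{lem_potential} equals $\theta$. As $g\in\CC$, it is enough to prove
that $\theta\geq g$.

The non-negative function $t-g$ is admissible for $\phi$, because
$\phi+\Delta(t-g)=3$. It does not dominate $h$, since $t-g=0$ and $h=1$ for
$t\ll0$. By Lemma~\ref{lem_action} it must vanish at $v$. It is also harmonic at
$v$, because $\phi(v)=3$. By the minimum principle,
\begin{equation}
\label{eq_source}
g=t\quad\text{at $v$ and at the neighbors of $v$.}
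\end{equation}

Put $\theta_n=\theta(\cdot+nw)$, and choose $C$ such that $\theta=\Psi$ on
$\{|t|\geq C\}$. If $n\geq2C$, then $\theta_n=0$ on $\{t\geq-C\}$ and
$\theta_n\geq\theta=\Psi$ on $\{t\leq-C\}$, so $\theta_n\geq\Psi\geq g$. It now
suffices to show that, for $n\geq1$, the inequality $\theta_n\geq g$ implies
$\theta_{n-1}\geq g$.

Assume that $n\geq1$ and $\theta_n\geq g$. We claim that $\theta_n(v)>g(v)$. If
not, then by~\eqref{eq_source} the superharmonic function $\theta_n-t$ vanishes
at $v$ and is non-negative at the neighbors of $v$. It is a non-increasing
function of $t$, so it is non-negative on $\overline U$, where
$U=\{t\leq t(v)\}$. By the minimum principle it vanishes on $U$. But it equals
$n$ for $t\ll0$, and this contradiction proves the claim.

The function $\theta_n-g$ is admissible for $\phi$, since
$\phi+\Delta(\theta_n-g)=3+\Delta\theta_n\leq3$, and it is positive at $v$. By
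Lemma~\ref{lem_action},
$$\theta_n\geq g+h=g(\cdot+w),$$
that is, $\theta_{n-1}\geq g$. Descending to $n=0$, we obtain $g=\theta$ and
$\phi=\sigma$.
\end{proof}

\section{Discussion}

\subsection{The hypothesis on $A$}
This hypothesis enters only through~\eqref{eq_separate}, and it cannot be
dropped. For $F=\min(0,2x_1)$ the function $\min(F,x_1-n)$ belongs to
$\Theta_n(F)$, so $S_n(F)(0)=-n$ for every $n$. We have not tried to optimize the
constant $N$.

\subsection{The role of periodicity}
In the proof of uniqueness, periodicity serves only to fix the direction of the
strip and to exclude $t(w)=0$. The same proof therefore gives slightly more. If a
state $\phi\not\equiv3$ equals $3$ for $|t|\gg0$, and some wave translates it by
a vector $w$ with $t(w)\ne0$, then $\phi$ is a translate of $\sigma$. In
particular, such a state is automatically periodic.

\appendix
\section{The Least Action Principle for waves}
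\label{sec_waves}

The following lemma is a standard form of the Least Action Principle
of~\cite{FLP}; see also the appendix of~\cite{KS}. Observe that the order of
topplings required in the definition of a wave exists: list the vertices so that
each occurs infinitely often, and topple each in its turn if this is legal.

\begin{lemma}
\label{lem_action}
Let $\phi$ be stable. The toppling function $h$ of the wave from $v$ is the least
function $f:\ZZ^2\to\ZZ_{\geq0}$ such that $f(v)\geq1$ and $\phi+\Delta f\leq3$.
Moreover, $h\leq1$, $W_v\phi=\phi+\Delta h$, and $h=1$ on every connected subset
of $\{\phi=3\}$ containing $v$.
\end{lemma}
\begin{proof}
Let $f$ be such a function, and let $H$ count the topplings made up to some
moment, so that the current configuration is $\phi+\Delta H$. After the first
toppling, $H\leq f$. As long as $H\leq f$, a vertex $x$ with $H(x)=f(x)$ has
$$\phi(x)+\Delta H(x)\leq\phi(x)+\Delta f(x)\leq3$$
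grains and cannot topple legally. So the inequality $H\leq f$ persists, and
$h\leq f$.

Taking $f\equiv1$, we get $h\leq1$. Hence the configurations converge pointwise
to $\phi+\Delta h$. The limit is stable because no vertex stays unstable forever,
so $h$ is itself one of the functions $f$. Finally, $h$ is superharmonic on
$\{\phi=3\}$. By Lemma~\ref{lem_principle}, it cannot vanish anywhere on a
connected subset of $\{\phi=3\}$ which contains $v$.
\end{proof}

\end{document}
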